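\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Lie}{\mathrm{Lie}_F}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{definition}
\newtheorem{noth}{}[section]
\newtheorem{rem}[noth]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[noth]{Lemma}
\newtheorem{prop}[noth]{Proposition}
\newtheorem{thm}[noth]{Theorem}
\newtheorem{cor}[noth]{Corollary}

\begin{document}

\begin{center}
{\bf\Large Vertices of Lie Modules via Elimination}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $F$ be an algebraically closed field of characteristic $p>0$. A theorem of
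Bryant, Danz, Erdmann and M\"uller relates the vertices and sources of the
indecomposable summands of the Lie module $\Lie(n)$ to those occurring in
$p$-power degree. We give a short, self-contained proof. Both directions come
from a single step of Lazard elimination, supplemented by the computation of one
trace. No decomposition theorem for Lie powers is needed, and the Young subgroups
disappear from the statement.

\smallskip\noindent
{\bf Keywords:} Lie module, vertex, source, Lazard elimination, symmetric group

\noindent
{\bf MR Subject Classification:} 20C20, 20C30, 17B01
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $F$ of characteristic $p>0$. The Lie module
$\Lie(n)$ is the left ideal $F\Sym_n\omega_n$ of the group algebra of the
symmetric group, where
$$\omega_n:=(1-c_2)(1-c_3)\cdots(1-c_n)\quad\text{and}\quad c_j:=(j,j-1,\ldots,1).$$
Equivalently, it is the multilinear part of the free Lie algebra on $n$ letters.

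\begin{noth}
Write $n=kp^d$ with $p\nmid k$, and suppose that $k>1$. The main theorem of
Bryant--Danz--Erdmann--M\"uller \cite[Thm.~5.7]{BDEM} has two directions. First,
the vertices and sources of the indecomposable summands of $\Lie(n)$ are obtained
by restriction from those occurring in $\Lie(1),\Lie(p),\ldots,\Lie(p^d)$.
Secondly, every vertex and source occurring in one of these modules reappears in
$\Lie(n)$.

The proof in \cite{BDEM} starts from the decomposition theorem of
Bryant--Schocker \cite{BS}, which rests on an analysis of tensor powers as modules
for the descent algebra. The decomposition is carried over to $\Sym_n$ by a result
of Lim--Tan \cite{LT}, and its terms are examined with K\"ulshammer's theory of
vertices for wreath products \cite{Ku}. A recursion of Bryant--Lim--Tan \cite{BLT}
then shows that none of the terms vanishes.
\end{noth}

\begin{noth}
The proof below uses none of these results. Its only outside ingredients are the
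theorems of Krull--Schmidt and Mackey and the first properties of vertices.

For each non-empty set $B$ of letters, elimination writes $\Lie(n)$ as a direct
sum of copies of $\Lie(|B|)$. Taking $B$ to be an orbit of a vertex gives the first
direction at once. For the second, let $n=mq$. Adding up projections over
\emph{all} sets $B$ of size $q$ gives an $F\Sym_n$-homomorphism from $\Lie(n)$ to
the module induced from $\Lie(q)$. This map lets any non-zero idempotent in
$\Lie(m)$ split off the summands we need. Such an idempotent exists whenever $m$ is
not a power of $p$, because $\Lie(m)$ then contains an element with non-zero trace
on the natural permutation module.
\end{noth}

\begin{noth}
Several of the ideas have antecedents. Lemma~\ref{lem:elim} is the multilinear case
of Lazard's elimination theorem \cite[Ch.~II, \S2.9, Prop.~10]{Bou}, which is also
a tool in \cite{BS}; we include a proof. Our argument for the first direction is an
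algebraic relative of the work of Arone--Brantner \cite{AB} on Young restrictions
and fixed points of the partition complex.

The map in Lemma~\ref{lem:retract} was suggested by the James--Hopf maps, which
Selick--Wu \cite{SW} use to construct natural coalgebra retracts of tensor algebras.
That Lie powers of suitable projective summands split off is familiar from that
theory and from \cite{BS}; see also Li--Lei--Wu \cite{LLW}. The conclusion of
Lemma~\ref{lem:idem} is known as well, see \cite{SW} and \cite[Lemma~5.6]{BDEM}.
Our contribution is to obtain the splitting directly from one elimination, and to
show that these few facts suffice for the whole reduction theorem.
\end{noth}

\begin{noth}
Section~\ref{sec:pre} fixes notation and recalls what we need about vertices.
Section~\ref{sec:lie} contains three lemmas on Lie modules. In
Section~\ref{sec:red} we deduce the reduction theorem, Theorem~\ref{thm:main}, and
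end with an application to $p$-power degree.
\end{noth}

\section{Prerequisites}\label{sec:pre}

\begin{noth}\label{noth:general}
{\bf Generalities.}\,
(a)\, Modules for finite groups are finite-dimensional left modules, and
permutations are composed from right to left. The notation $N\mid M$ means that $M$
has a direct summand isomorphic to $N$, and $Q\leq_G R$ means that $R$ contains a
$G$-conjugate of $Q$.

\medskip
(b)\, Given a factorization $n=mq$, cut $\{1,\ldots,n\}$ into $q$ consecutive
blocks of size $m$. Their stabilizer is $\Sym_m\wr\Sym_q$, with base group
$\Sym_m^q$. For $\pi\in\Sym_q$, define $\pi^\sharp\in\Sym_m\wr\Sym_q$ by
$$\pi^\sharp\big((i-1)m+j\big):=(\pi(i)-1)m+j\qquad(1\leq i\leq q,\ 1\leq j\leq m).$$
If $R\leq\Sym_q$ and $T$ is an $FR$-module, then $R^\sharp\leq\Sym_n$ and $T^\sharp$
denote the corresponding subgroup and $FR^\sharp$-module.
\end{noth}

\begin{noth}\label{noth:vertex}
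{\bf Vertices and sources.}\,
Let $G$ be a finite group.

\medskip
(a)\, The following facts are in \cite[Ch.~4]{NT}. If an indecomposable
$FG$-module $L$ has vertex $Q$ and $Q$-source $S$, then $L\mid\ind_Q^G(S)$ and
$S\mid\res_Q^G(L)$, and $S$ has vertex $Q$. For $g\in G$, the module ${}^gS$ is a
${}^gQ$-source of $L$. If $L$ is a summand of a module induced from $R\leq G$, then
$R$ contains a vertex of $L$.

\medskip
(b)\, Let $Q,R\leq G$, let $S$ be an indecomposable $FQ$-module with vertex $Q$, and
let $T$ be an $FR$-module with $S\mid\res_Q^G\ind_R^G(T)$. Then there is $g\in G$
such that
$${}^gQ\leq R\quad\text{and}\quad{}^gS\mid\res^R_{{}^gQ}(T).$$
Indeed, by Mackey's formula and Krull--Schmidt, $S$ is a summand of
$\ind_{Q\cap{}^xR}^Q\res^{{}^xR}_{Q\cap{}^xR}({}^xT)$ for some $x\in G$. As $S$ has
vertex $Q$, we have $Q\cap{}^xR=Q$, and we may take $g=x^{-1}$.
\end{noth}

\section{Elimination in the Lie Module}\label{sec:lie}

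\begin{noth}\label{noth:words}
{\bf Words and brackets.}\,
(a)\, For a set $Z$, let $F\gen{Z}$ be the free associative algebra on $Z$, and let
$\cL(Z)$ be the Lie subalgebra generated by $Z$ under $[x,y]=xy-yx$. Both are graded
by the number of occurrences of each letter. For finite $Z$, let $\Lie(Z)$ be the
component of $\cL(Z)$ in which every letter occurs exactly once.

For a non-empty word put
$\kappa(a_1\cdots a_r):=[\cdots[[a_1,a_2],a_3],\ldots,a_r]$, and extend $\kappa$
linearly. Let $F\gen{Z}$ act on itself from the right, each letter $a$ acting as
$x\mapsto[x,a]$. By the Jacobi identity, each $u\in\cL(Z)$ then acts as
$x\mapsto[x,u]$. Hence
\begin{equation}\label{eq:adjoint}
[\kappa(w),u]=\kappa(wu)\qquad\text{for non-empty words $w$ and $u\in\cL(Z)$}.
\end{equation}
It follows that $\cL(Z)$ is spanned by the $\kappa(w)$. It also follows that a
subspace of $\cL(Z)$ is an ideal as soon as it is stable under bracketing with
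letters.

\medskip
(b)\, Let $I:=\{1,\ldots,n\}$, and identify $\sigma\in\Sym_n$ with the word
$\sigma(1)\cdots\sigma(n)$. Left multiplication then permutes the letters, and right
multiplication by $c_j$ moves the letter in position $j$ to the front. Thus
$\omega_n=\kappa(12\cdots n)$ and $\Lie(n)=\Lie(I)$.

For $f\in\Lie(q)$, we write $f(u_1,\ldots,u_q)$ for the result of substituting $u_i$
for each letter $i$. This expression is linear in each $u_i$.

\medskip
(c)\, We shall also use words in $I$ as letters of a new alphabet. The new letter
belonging to $w$ is written $\gen{w}$, and this notation is extended linearly in
$w$. For a set $W$ of words, $F\gen{W}$, $\cL(W)$ and $\Lie(W)$ always refer to the
new letters.

A \emph{word partition} of $I$ is a set $\Omega$ of non-empty words which together
use each letter of $I$ exactly once. Let $\mathcal{P}_B$ be the set of word
partitions whose set of initial letters is $B$. Each $\sigma\in\Sym_n$ acts on the
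new letters by $\sigma\gen{w}:=\gen{\sigma w}$. It maps $\mathcal{P}_B$ to
$\mathcal{P}_{\sigma B}$ and $\Lie(\Omega)$ to $\Lie(\sigma\Omega)$.
\end{noth}

\begin{lemma}\label{lem:elim}
Let $\emptyset\neq B\subseteq I$, and let $W$ be the set of words whose first letter,
and no other, lies in $B$. The algebra homomorphism
$$\varphi_B:F\gen{W}\longrightarrow F\gen{I},\quad\gen{w}\longmapsto\kappa(w),$$
is injective, and it restricts to an isomorphism
\begin{equation}\label{eq:elim}
\bigoplus_{\Omega\in\mathcal{P}_B}\Lie(\Omega)\ \xrightarrow{\ \sim\ }\ \Lie(n).
\end{equation}
Moreover, $\sigma\circ\varphi_B=\varphi_{\sigma B}\circ\sigma$ for all
$\sigma\in\Sym_n$.
\end{lemma}

\begin{proof}
For $w\in W$, induction on the length gives
\begin{equation}\label{eq:lead}
\kappa(w)=w+(\text{a combination of words with first letter outside $B$}).
\end{equation}
Order $I$ so that the letters of $B$ come first. By (\ref{eq:lead}), the
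lexicographically smallest word in $\kappa(w_1)\cdots\kappa(w_r)$ is
$w_1\cdots w_r$. This word determines $w_1,\ldots,w_r\in W$, by cutting in front of
each letter of $B$. So $\varphi_B$ is injective.

The Lie algebra $\varphi_B(\cL(W))$ contains $B$. It is also stable under bracketing
with a letter $a\notin B$, since this is a derivation sending $\kappa(w)$ to
$\kappa(wa)$. Hence it is an ideal of $\cL(I)$ containing $B$, and so it contains
$\Lie(n)$. As $\varphi_B$ preserves the number of occurrences of each letter of $I$,
the preimage of $\Lie(n)$ is the left-hand side of (\ref{eq:elim}). The last
assertion holds on generators.
\end{proof}

\begin{noth}\label{noth:M}
{\bf An induced module.}\,
Let $n=mq$, and put
$$M:=\bigoplus_\Omega\Lie(\Omega),$$
where $\Omega$ runs over the word partitions of $I$ into $q$ words of length $m$.
The group $\Sym_n$ permutes these transitively. One of them is
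$\Omega_0:=\{w_1,\ldots,w_q\}$, where $w_i$ lists the $i$-th block of
\ref{noth:general}(b) in increasing order. Its stabilizer is $\Sym_q^\sharp$, and
$\Lie(\Omega_0)\cong\Lie(q)^\sharp$. We may therefore identify
\begin{equation}\label{eq:induced}
M=F\Sym_n\otimes_{F\Sym_q^\sharp}\Lie(q)^\sharp,\qquad
f(\gen{\sigma w_1},\ldots,\gen{\sigma w_q})=\sigma\otimes f.
\end{equation}

For $B\subseteq I$ of size $q$, let $h_B:\Lie(n)\to M$ be the inverse of
(\ref{eq:elim}), followed by discarding the components $\Lie(\Omega)$ for which
$\Omega$ contains a word of length different from $m$. Since
$\sigma\circ h_B=h_{\sigma B}\circ\sigma$, the map
$$h:=\sum_{|B|=q}h_B:\Lie(n)\longrightarrow M$$
is an $F\Sym_n$-homomorphism.

Finally, let $M'\subseteq M$ be the submodule spanned by the elements
$f(\gen{u_1},\ldots,\gen{u_q})$, where $f\in\Lie(q)$ and $u_i\in\Lie(I_i)$ for some
partition $I=I_1\sqcup\cdots\sqcup I_q$ into sets of size $m$.
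\end{noth}

\begin{lemma}\label{lem:retract}
For $f$ and $u_1,\ldots,u_q$ as in {\rm\ref{noth:M}}, we have
$$h\big(f(u_1,\ldots,u_q)\big)=f(\gen{u_1},\ldots,\gen{u_q}).$$
Consequently, if $N$ is a direct summand of $M$ with $N\subseteq M'$, then
$N\mid\Lie(n)$.
\end{lemma}

\begin{proof}
Put $v:=f(u_1,\ldots,u_q)$, fix $B\subseteq I$ of size $q$, and let $W$ be as in
Lemma~\ref{lem:elim}.

Suppose first that $B$ meets each $I_i$, necessarily in a single letter $b_i$. Write
$u_i^b$ for the sum of the terms of $u_i$ that begin with $b$. By
Lemma~\ref{lem:elim}, applied to $\{b_i\}\subseteq I_i$, the element $u_i$ is a
combination of the $\kappa(w)$ with $w$ beginning with $b_i$. By (\ref{eq:lead}),
this combination is $u_i=\kappa(u_i^{b_i})$. Hence
\begin{equation}\label{eq:transversal}
h_B(v)=\varphi_B^{-1}(v)=f(\gen{u_1^{b_1}},\ldots,\gen{u_q^{b_q}}).
\end{equation}

Now suppose that $B$ misses some $I_i$. We claim that $h_B(v)=0$. Let $J$ be the
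ideal of $\cL(W)$ spanned by the Lie monomials that involve a generator $\gen{w}$
with $w$ of length greater than $m$. Let $U$ be the span of the Lie monomials of
length at least $m$ in the letters of $I\smallsetminus B$. For $a\notin B$,
bracketing with $a$ preserves $U$; it preserves $\varphi_B(J)$ too, being a
derivation that sends $\kappa(w)$ to $\kappa(wa)$. For $b\in B$, bracketing with
$b=\varphi_B(\gen{b})$ preserves $\varphi_B(J)$, and (\ref{eq:adjoint}) gives
$$[b,u]=\kappa(bu)=\varphi_B(\gen{bu})\in\varphi_B(J)\qquad\text{for }u\in U.$$
So $\varphi_B(J)+U$ is an ideal of $\cL(I)$. It contains $u_i$, and therefore $v$.
Every word occurring in $v$ or in an element of $\varphi_B(J)$ involves a letter of
$B$, whereas no word occurring in an element of $U$ does. Thus $v\in\varphi_B(J)$,
and the claim follows.

Summing (\ref{eq:transversal}) over all
$(b_1,\ldots,b_q)\in I_1\times\cdots\times I_q$ now proves the formula.

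The substitution $\gen{w}\mapsto w$ defines an $F\Sym_n$-homomorphism
$\ev:M'\to\Lie(n)$, and the formula says that $h\circ\ev$ is the inclusion of $M'$
in $M$. So $h$, followed by a projection of $M$ onto $N$, is a left inverse of
$\ev|_N$.
\end{proof}

\begin{lemma}\label{lem:idem}
If $m=kp^t$ with $k>1$ and $p\nmid k$, then $\Lie(m)\subseteq F\Sym_m$ contains a
non-zero idempotent.
\end{lemma}

\begin{proof}
Consider the matrix of $\omega_m=\kappa(12\cdots m)$ on the natural permutation
module $F^m$. Its $(i,j)$-entry is the sum of the coefficients of the words having
the letter $i$ in position $j$. In other words, it is the coefficient of
$x^{j-1}yx^{m-j}$ after substituting $y$ for the letter $i$ and $x$ for all other
letters. For $i\geq3$ this substitution gives $0$, because $[x,x]=0$. For $i=1$ it
gives
$$\kappa(yx^{m-1})=\sum_{j=1}^m a_j\,x^{j-1}yx^{m-j},\qquad
a_j:=(-1)^{j-1}\binom{m-1}{j-1},$$
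and for $i=2$ it gives the negative of this.

Let $r:=p^t<m$, and choose $\sigma\in\Sym_m$ with $\sigma(1)=r$ and $\sigma(2)=r+1$.
Left multiplication by $\sigma$ moves row $i$ to row $\sigma(i)$, so the trace of
$\sigma\omega_m$ on $F^m$ is
$$a_r-a_{r+1}=(-1)^{r-1}\binom{kp^t}{p^t}=(-1)^{r-1}k\neq0\quad\text{in }F.$$
Thus $\sigma\omega_m$ is not nilpotent. As it lies in the finite ring
$\mathbb{F}_p\Sym_m$, some positive power of it is a non-zero idempotent. This power
belongs to the left ideal $\Lie(m)$.
\end{proof}

\section{The Reduction Theorem}\label{sec:red}

We begin with the passage from degree $q$ to degree $mq$.

\begin{prop}\label{prop:up}
Let $n=mq$, and suppose that $\Lie(m)$ contains a non-zero idempotent $e$. Let $K$ be
an indecomposable direct summand of $\Lie(q)$ with vertex $R$. Then $\Lie(n)$ has an
indecomposable direct summand $L$ with vertex $R^\sharp$ such that $T^\sharp$ is an
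$R^\sharp$-source of $L$ for every $R$-source $T$ of $K$.
\end{prop}

\begin{proof}
Write $G:=\Sym_n$ and $D:=\Sym_q^\sharp$. The idempotent
$E:=e\otimes\cdots\otimes e\in F[\Sym_m^q]\subseteq FG$ commutes with $D$. Hence
$$N:=FGE\otimes_{FD}K^\sharp$$
is a direct summand of $FG\otimes_{FD}K^\sharp=\ind_D^G(K^\sharp)$, and so of $M$.
By (\ref{eq:induced}), $N$ is generated by the elements
$E\otimes f=f(\gen{e_1},\ldots,\gen{e_q})$ with $f\in K$, where $e_i$ is the copy of
the Lie element $e$ on the $i$-th block. Thus $N\subseteq M'$, and
Lemma~\ref{lem:retract} gives $N\mid\Lie(n)$.

Choose $\tau\in\Sym_m$ with coefficient $\alpha\neq0$ in $e$, and put
$\delta:=(\tau,\ldots,\tau)\in\Sym_m^q$. Since $\delta$ centralizes $D$, taking the
component in $\delta\otimes K^\sharp$ of
$\ind_D^G(K^\sharp)=\bigoplus_{\sigma D}\sigma\otimes K^\sharp$ defines an
$FD$-homomorphism $N\to K^\sharp$. The map $K^\sharp\to N$, $f\mapsto E\otimes f$,
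is an $FD$-homomorphism as well. Distinct elements of $\Sym_m^q$ lie in distinct
cosets of $D$, so the composite $K^\sharp\to N\to K^\sharp$ is multiplication by
$\alpha^q$. Therefore $K^\sharp\mid\res_D^G(N)$.

Fix an $R$-source $T_0$ of $K$. Then $T_0^\sharp\mid\res_{R^\sharp}^G(N)$, so $N$ has
an indecomposable summand $L$ with $T_0^\sharp\mid\res_{R^\sharp}^G(L)$. By
\ref{noth:vertex}(b), a vertex of $L$ contains $R^\sharp$. On the other hand, for
every $R$-source $T$ of $K$ we have
$$L\mid\ind_D^G(K^\sharp)\mid\ind_{R^\sharp}^G(T^\sharp).$$
Hence $R^\sharp$ is a vertex of $L$, and each $T^\sharp$ is a source.
\end{proof}

In the theorem, $(-)^\sharp$ refers to the factorization $n=(kp^t)\cdot p^{d-t}$, so
that $\Sym_{p^{d-t}}^\sharp\leq\Sym_{kp^t}\wr\Sym_{p^{d-t}}\leq\Sym_n$.

\begin{thm}\label{thm:main}
Let $n=kp^d$, where $d\geq0$, $k>1$ and $p\nmid k$.

\medskip
{\rm(a)}\, Let $L$ be an indecomposable direct summand of $\Lie(n)$ with vertex $Q$.
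Then there are $t\in\{0,\ldots,d\}$ and an indecomposable direct summand $K$ of
$\Lie(p^{d-t})$ such that $Q\leq_{\Sym_n}R^\sharp$ for every vertex $R$ of $K$.

\medskip
{\rm(b)}\, These $t$ and $K$ can be chosen so that the following also holds. For
every vertex $R$ of $K$ and every $R$-source $T$ of $K$, after replacing $Q$ by a
suitable conjugate contained in $R^\sharp$, there is a $Q$-source $S$ of $L$ with
$S\mid\res_Q^{R^\sharp}(T^\sharp)$.

\medskip
{\rm(c)}\, Conversely, let $0\leq t\leq d$, and let $K$ be an indecomposable direct
summand of $\Lie(p^{d-t})$ with vertex $R$. Then $\Lie(n)$ has an indecomposable
direct summand $L$ with vertex $R^\sharp$ such that $T^\sharp$ is an
$R^\sharp$-source of $L$ for every $R$-source $T$ of $K$.
\end{thm}

\begin{proof}
For (a) and (b), let $S$ be a $Q$-source of $L$, so that
$S\mid\res_Q^{\Sym_n}(\Lie(n))$. Let $B$ be an orbit of $Q$ on $I$, and put $q:=|B|$.
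Then (\ref{eq:elim}) is an isomorphism of $FQ$-modules, and $Q$ permutes the summands
on the left. The sum over a $Q$-orbit in $\mathcal{P}_B$ is induced from the
stabilizer of one of its members. Since $S$ is indecomposable with vertex $Q$, it
follows that $S\mid\Lie(\Omega)$ for some $\Omega\in\mathcal{P}_B$ fixed by $Q$.

As $Q$ is transitive on $B$, it is transitive on the $q$ words of $\Omega$. These
therefore have a common length $m$, and $n=mq$. Being a power of $p$, the number $q$
equals $p^{d-t}$ for some $t\in\{0,\ldots,d\}$. Conjugating $Q$ and $S$ by a
permutation that takes $\Omega$ to $\Omega_0$, we may assume by \ref{noth:M} that
$$Q\leq\Sym_q^\sharp\quad\text{and}\quad S\mid\res_Q^{\Sym_q^\sharp}(\Lie(q)^\sharp).$$
So $S\mid\res_Q^{\Sym_q^\sharp}(K^\sharp)$ for some indecomposable summand $K$ of
$\Lie(q)$. If $R$ is any vertex of $K$ and $T$ is any $R$-source, then
$K^\sharp\mid\ind_{R^\sharp}^{\Sym_q^\sharp}(T^\sharp)$. Now \ref{noth:vertex}(b),
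with $G=\Sym_q^\sharp$, gives (a) and (b).

Part (c) is Proposition~\ref{prop:up} for $m=kp^t$ and $q=p^{d-t}$, whose hypothesis
holds by Lemma~\ref{lem:idem}.
\end{proof}

\begin{rem}
Parts (a) and (b) of \cite[Thm.~5.7]{BDEM} pass through an intermediate stage. They
assert the existence of a composition $\lambda$ of $p^{d-t}$ and an indecomposable
summand $L'$ of the restriction of $\Lie(p^{d-t})$ to the Young subgroup
$\Sym_\lambda$. The pair $(Q,S)$ is compared with a vertex $Q'$ and source $S'$ of
$L'$, and these in turn with a vertex $R$ and source $T$ of a summand $K$ of
$\Lie(p^{d-t})$. All of those assertions follow from Theorem~\ref{thm:main} on taking
$$\lambda=(p^{d-t}),\qquad L'=K,\qquad R=Q',\qquad T=S'.$$
Part (c) is the same in both statements. The proof shows in addition that $p^{d-t}$
can be taken to be the length of every orbit of $Q$.
\end{rem}

Proposition~\ref{prop:up} allows $m$ to be a power of $p$. This gives a negative
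answer to the question in \cite[1.2]{BDEM} of whether the projective-free part of
$\Lie(p^d)$ is always indecomposable.

\begin{cor}
If $p\geq5$ and $d\geq2$, then the projective-free part of $\Lie(p^d)$ is
decomposable.
\end{cor}

\begin{proof}
Recall that $\dim\Lie(n)=(n-1)!$, which is the case $|B|=1$ of (\ref{eq:elim}). Also,
a non-zero projective summand of $\Lie(m)$ is injective, hence a summand of
$F\Sym_m$, hence generated by a non-zero idempotent.

By Erdmann--Schocker \cite[Cor.~9]{ES}, the projective-free part of $\Lie(p)$ has
dimension $p-1$, which is less than $(p-1)!$. So $\Lie(p)$ has a summand with trivial
vertex, as well as one with vertex of order $p$. Repeated use of
Proposition~\ref{prop:up}, with $m=p$ and $R=1$, shows that $\Lie(p^{d-1})$ has a
non-zero projective summand. One more application, with $m=p^{d-1}$ and $q=p$, gives
a summand of $\Lie(p^d)$ with vertex of order $p$.

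Now let $P$ be a Sylow $p$-subgroup of $\Sym_{p^d}$. The $p$-part of $(p^d-1)!$ is
$|P|/p^d$, so $\Lie(p^d)$ has an indecomposable summand whose dimension has $p$-part
at most $|P|/p^d$. If $Q\leq P$ is a vertex of this summand, then $|P:Q|$ divides its
dimension by Green's theorem \cite[Ch.~4]{NT}, whence $|Q|\geq p^d$. We have thus
found two non-isomorphic non-projective indecomposable summands.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G.~Arone, L.~Brantner, The action of Young subgroups on the partition
complex, Publ. Math. Inst. Hautes \'Etudes Sci. 133 (2021), 47--156;
arXiv:1801.01491.

\bibitem{Bou} N.~Bourbaki, Lie groups and Lie algebras, Chapters 1--3, Springer,
Berlin, 1989.

\bibitem{BDEM} R.~M.~Bryant, S.~Danz, K.~Erdmann, J.~M\"uller, Vertices of Lie
modules, J. Pure Appl. Algebra 219 (2015), 4816--4839. Numbering refers to the
version of September 2013, arXiv:1309.2085.

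\bibitem{BLT} R.~M.~Bryant, K.~J.~Lim, K.~M.~Tan, Asymptotic behaviour of Lie powers
and Lie modules, Q. J. Math. 63 (2012), 845--853.

\bibitem{BS} R.~M.~Bryant, M.~Schocker, The decomposition of Lie powers, Proc. London
Math. Soc. (3) 93 (2006), 175--196.

\bibitem{ES} K.~Erdmann, M.~Schocker, Modular Lie powers and the Solomon descent
algebra, Math. Z. 253 (2006), 295--313.

\bibitem{Ku} B.~K\"ulshammer, Some indecomposable modules and their vertices, J. Pure
Appl. Algebra 86 (1993), 65--73.

\bibitem{LLW} J.~Li, F.~Lei, J.~Wu, Module structure on Lie powers and natural
coalgebra-split sub Hopf algebras of tensor algebras, arXiv:1002.0434.

\bibitem{LT} K.~J.~Lim, K.~M.~Tan, The Schur functor on tensor powers, Arch. Math. 98
(2012), 99--104.

\bibitem{NT} H.~Nagao, Y.~Tsushima, Representations of finite groups, Academic Press,
Boston, 1989.

\bibitem{SW} P.~Selick, J.~Wu, On natural coalgebra decompositions of tensor algebras
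and loop suspensions, Mem. Amer. Math. Soc. 148 (2000), no.~701.

\end{thebibliography}

\end{document}
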